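# Sharp discrepancy bounds for arithmetic progressions in all boxes and convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the discrepancy of arithmetic progressions in every box $[N_1]\times\dots\times[N_d]$ up to a factor $O(d^{3/4})$. This proves a conjecture of Fox, Xu and Zhou and removes the factor $\sqrt{\log(N_1\cdots N_d)}$ from the bound of Li and Nikolov. We determine the hereditary discrepancy of every box up to an absolute constant, uniformly in the dimension. We also determine the discrepancy for the lattice points of an arbitrary convex body up to a factor $O(d)$.

## 1. Introduction

A *progression* is a set $\{a+tb:0\le t<\ell\}$ with $a,b\in\mathbb Z^d$, $b\ne0$ and $t$ an integer. For a finite nonempty $\Omega\subset\mathbb Z^d$ put

$$\operatorname{disc}(\Omega)=\min_{\chi:\Omega\to\{\pm1\}}\max_A|\chi(A)|,\qquad 
\operatorname{herdisc}(\Omega)=\max_{X\subseteq\Omega}\ \min_{\chi:X\to\{\pm1\}}\max_A|\chi(A\cap X)|.$$

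Here $A$ ranges over the progressions contained in $\Omega$, and $\chi(A)=\sum_{x\in A}\chi(x)$. The hereditary discrepancy of any other set system is defined in the same way. Clearly $1\le\operatorname{disc}(\Omega)\le\operatorname{herdisc}(\Omega)$. Throughout, $c$, $C$ and implied constants without a subscript are positive and **absolute**.

For positive integers $\mathbf N=(N_1,\dots,N_d)$ let $\Omega_{\mathbf N}=[N_1]\times\dots\times[N_d]$, and define

$$s_I=\Big(\prod_{i\in I}N_i\Big)^{1/(|I|+1)}\quad(I\subseteq[d]),\qquad f(\mathbf N)=\max_I\sqrt{s_I}.$$

### Previous results

Roth [R] proved $\operatorname{disc}([N])\ge cN^{1/4}$. After work of Beck [B], Matoušek and Spencer [MS] proved the matching upper bound. Valkó [V] determined $\operatorname{disc}([N]^d)$ up to a polylogarithmic factor.

Fox, Xu and Zhou [FXZ] proved $\operatorname{disc}([N]^d)=\Theta_d(N^{d/(2d+2)})$, with constants $2^{-O(d)}$ and $2^{O(d^2)}$, and extended this to boxes that are not too far from cubes. For general boxes they proved the lower bound $c_df(\mathbf N)$, and an upper bound larger by a factor $O_d(\log|\Omega_{\mathbf N}|/\log\log|\Omega_{\mathbf N}|)$. They conjectured that the lower bound is always tight [FXZ, Conjecture 7.1].

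The best general upper bound we know of is due to Li and Nikolov [LN], who repeat the conjecture:

$$\operatorname{disc}(\Omega_{\mathbf N})=O_d\big(f(\mathbf N)\sqrt{\log|\Omega_{\mathbf N}|}\big).$$

They also treat convex bodies $K$, using the parameter

$$f(K)^2=\inf\{s>0:\ s\ge|\mathbb Z^d\cap s^{-1}(K-K)|\}.$$

For $\Omega=K\cap\mathbb Z^d$ they prove $\operatorname{disc}(\Omega)=O_d(f(K)\sqrt{\log(1+|\Omega|)})$. They prove the lower bound $c_df(K)$ when $K=-K$, and for some translate of a general $K$.

### New results

Our first theorem proves the conjecture, with constants polynomial in $d$.

**Theorem 1.** For all $d$ and $\mathbf N$,

$$\tfrac16\,d^{-1/4}f(\mathbf N)\le\operatorname{disc}(\Omega_{\mathbf N})\le\operatorname{herdisc}(\Omega_{\mathbf N})\le C\sqrt d\,f(\mathbf N).$$

For hereditary discrepancy we find the exact order in all the parameters, including $d$. Let

$$F(\mathbf N)=\max_{I\subseteq[d]}\ \min\Big\{s_I,\ \sqrt{(|I|+1)\,s_I}\Big\}.$$

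Then $f\le F\le\sqrt{d+1}\,f$.

**Theorem 2.** For all $d$ and $\mathbf N$, we have $cF(\mathbf N)\le\operatorname{herdisc}(\Omega_{\mathbf N})\le CF(\mathbf N)$. In particular, uniformly in $N$ and $d$,

$$\operatorname{herdisc}([N]^d)=\Theta\Big(\min\big\{N,\ \sqrt d\,N^{d/(2d+2)}\big\}\Big).$$

For the cube, the maximum defining $F$ is attained at $I=[d]$, where $s_I=N^{d/(d+1)}$. The displayed form follows because $N=s_I^{1+1/d}\le2s_I$ whenever $s_I\le d+1$.

For convex bodies we use a different parameter from [LN]. Let $\sigma(\Omega)$ be the largest integer $L\ge1$ such that, for some $x\in\Omega$,

$$\#\{b\in\mathbb Z^d:\ x+Lb\in\Omega\text{ and }x-Lb\in\Omega\}\ge L .$$

The vector $b=0$ is counted, so $L=1$ always qualifies.

**Theorem 3.** Let $K\subset\mathbb R^d$ be bounded and convex, with $\Omega=K\cap\mathbb Z^d$ nonempty. Then

$$\tfrac17\sqrt{\sigma(\Omega)/d}\le\operatorname{disc}(\Omega)\le\operatorname{herdisc}(\Omega)\le C\sqrt{d\,\sigma(\Omega)}.$$

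Every vector $b$ counted above lies in $L^{-1}(K-K)$, so $\sigma(\Omega)\le f(K)^2$. Thus Theorem 3 removes the logarithm from the convex-body bound of [LN].

Its lower bound needs neither symmetry nor a translation, and in this generality $f(K)$ is not the right parameter. For example, let $K$ be the convex hull of $[0,M]\times\{0\}\times\{0\}$ and $\{0\}\times[0,M]\times\{1\}$. Then $\sqrt{\sigma(\Omega)}=\Theta(M^{1/4})$. But $f(K)\ge cM^{1/3}$, since $K-K$ contains $\pm Me_1$ and $\pm Me_2$.

### Method

The upper bounds use dyadic decompositions of progressions, as in [B, MS, FXZ]. We replace iterated partial coloring by a criterion that gives a full coloring in one step (Proposition 5).

The criterion rests on the balancing principle behind the proof of the Komlós conjecture by Guo, Fang and Lu [GFL], in the form given by Karingula and Lovett [KL]. The Komlós bound does not apply directly, because each point lies in too many short progressions. The criterion discounts short sets exponentially. Its proof uses Fisher information, following Smirnov and Vershynin [SV]; see also Akbas and Sra [AS]. Smirnov [S] recently used Fisher information bounds for intersections of slabs to treat triangles, and we claim no novelty for this general strategy.

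The lower bounds on $\operatorname{disc}$ use a weighted form of Roth's argument. The lower bound in Theorem 2 needs a different idea, a bound for hypergraphs whose edges pairwise share at most one point (Lemma 8).

## 2. A criterion for full colorings

We include the proof of the following recent lemma for completeness.

**Lemma 4** (Karingula–Lovett [KL, Lemma 1.4]). Let $P$ be a finitely supported probability distribution on $\mathbb R^n$ with mean $\mu$. Suppose that for $i=1,\dots,k$ the total variation distance between $P$ and its translate by $6v_i$ is at most $1/3$. Then $\mu+\sum_i\varepsilon_iv_i\in\operatorname{conv}(\operatorname{supp}P)$ for some signs $\varepsilon_i$.

*Proof.* We induct on $k$, in all dimensions at once. The case $k=0$ is trivial. Put $v=v_k$ and define a distribution on $\mathbb R^n\times\{0,1\}$ by

$$P'(x,0)=\tfrac12\max\{P(x+3v),P(x-3v)\},\qquad P'(x,1)=\tfrac12\min\{P(x+3v),P(x-3v)\}.$$

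Its mean is $(\mu,\beta)$ with $\beta\ge1/3$. Sorting a pair of numbers is a contraction in $\ell_1$, so $P'$ satisfies the hypothesis for the vectors $(v_i,0)$, $i<k$. Hence some distribution on $\operatorname{supp}P'$ has mean $(z,\beta)$, where $z=\mu+\sum_{i<k}\varepsilon_iv_i$.

Move its mass at each $(x,0)$ to one of the points $x\pm3v$ that lies in $\operatorname{supp}P$. Its mass at the points $(x,1)$ totals $\beta$ and can be divided freely between $x+3v$ and $x-3v$, since both lie in $\operatorname{supp}P$. So $\operatorname{conv}(\operatorname{supp}P)$ contains $z+tv$ for all $t\in[a-3\beta,a+3\beta]$, for some $a$ with $|a|\le3(1-\beta)\le2$. This interval contains $1$ or $-1$. ∎

**Proposition 5.** Let $(S_j)$ be a finite family of subsets of a finite set $\Omega$, and let $\delta_j>0$. Suppose that

$$\sum_{j:\,x\in S_j}\delta_j^{-2}\exp\big(-\delta_j^2/|S_j|\big)\le1\qquad\text{for every }x\in\Omega. \tag{1}$$

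Then every $X\subseteq\Omega$ has a coloring $\chi:X\to\{\pm1\}$ with $|\chi(S_j\cap X)|\le82\,\delta_j$ for all $j$.

*Proof.* The sets $S_j\cap X$ also satisfy (1). So we may assume that $X=\Omega=[n]$ and that all $S_j$ are nonempty. We must find a sign vector in the closed convex set

$$Q=\{y\in\mathbb R^n:\ |y(S_j)|\le82\delta_j\text{ for all }j\}.$$

*Step 1: a density on $Q$.* For $t\in\mathbb R$ put $u=\max(|t|-1,0)$ and $w(t)=\max(1-u^3,0)^3$. The function $w$ is even and $C^2$. It equals $1$ on $[-1,1]$, and $w=w'=w''=0$ outside $(-2,2)$. On $(-2,2)$,

$$\kappa:=-(\log w)''=\frac{18u+9u^4}{(1-u^3)^2}.$$

Thus $w$ is log-concave, $\kappa$ is nondecreasing in $|t|$ and vanishes on $[-1,1]$, and

$$\kappa w=18u(1+u^3/2)(1-u^3)\le18.$$

Let $Y_j=y(S_j)/(41\delta_j)$, and let $y$ have the probability density

$$\rho(y)\ \propto\ \exp(-\|y\|_2^2/41^2)\prod_jw(Y_j).$$

This density is even and vanishes outside $Q$.

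*Step 2: the marginals.* Fix $j$ and put $\alpha=\delta_j^2/|S_j|$. Integrating over hyperplanes orthogonal to $\mathbf 1_{S_j}$ shows that $Y_j$ has density proportional to $w(t)e^{-\alpha t^2}q(t)$, where $q$ is a marginal of an even log-concave function.

Marginals of log-concave functions are log-concave (Prékopa [P]). So $q$ is even and nonincreasing in $|t|$. Since $\kappa$ is nondecreasing in $|t|$, the functions $\kappa$ and $q$ are nonpositively correlated under the probability measure proportional to $w(t)e^{-\alpha t^2}dt$. Therefore

$$\mathbb E\,\kappa(Y_j)\le\frac{\int_1^2\kappa w\,e^{-\alpha t^2}dt}{\int_0^2w\,e^{-\alpha t^2}dt}\le\frac{18\int_0^1e^{-\alpha(1+u)^2}du}{\int_0^1e^{-\alpha u^2}du}\le18e^{-\alpha}. \tag{2}$$

*Step 3: Fisher information.* The first and second derivatives of $\rho$ decay rapidly and vanish wherever $\rho$ does. So $\int_{\rho>0}\partial_i^2\rho=0$. On $\{\rho>0\}$ we have $(\partial_i\rho)^2/\rho=\partial_i^2\rho-\rho\,\partial_i^2\log\rho$. Hence Cauchy–Schwarz, (2) and (1) give

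$$\Big(\int|\partial_i\rho|\Big)^2\le\int_{\rho>0}\frac{(\partial_i\rho)^2}{\rho}=\frac1{41^2}\Big(2+\sum_{j:\,i\in S_j}\frac{\mathbb E\,\kappa(Y_j)}{\delta_j^2}\Big)\le\frac{20}{41^2}<\frac1{81}.$$

The total variation distance between $\rho$ and its translate by $6e_i$ is at most $3\int|\partial_i\rho|$, so it is strictly less than $1/3$.

*Step 4: discretization.* For a positive integer $\nu$, round $y$ to the nearest point of $\nu^{-1}\mathbb Z^n$. Rounding commutes with translation by $6e_i$, so it does not increase these distances. Now condition on a cube centered at $0$, large enough that the distances stay below $1/3$.

The resulting distribution has mean zero and finite support in $Q+[-1/\nu,1/\nu]^n$. By Lemma 4 with $v_i=e_i$, this convex set contains a sign vector. Some sign vector occurs for infinitely many $\nu$, and it lies in $Q$. ∎

We will use two elementary estimates. If $y$ runs over a positive geometric progression with ratio $\sqrt2$, then

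$$\sum_yye^{-y}\le\tfrac72,\qquad\sum_{y\le Y}y\le\tfrac72\,Y. \tag{3}$$

The first follows from $(1-2^{-1/2})ye^{-y}\le\int_{y/\sqrt2}^ye^{-z}dz$. For ratio $2$, the same argument gives $\sum ye^{-y}\le2$.

## 3. The upper bounds for boxes

Call a linearly ordered subset of $\Omega$ a *path*. An *interval* of a path is a set of consecutive elements.

**Lemma 6.** Let $\mathcal P$ be a finite family of paths and let $H\ge1$. Suppose that, for every real $\ell\ge H$, each point lies in at most $(H^4/\ell)\exp(H^2/\ell)$ paths of size at least $\ell$. Then the family of all intervals of these paths has hereditary discrepancy $O(H)$.

*Proof.* We may discard the paths of size less than $2H$. Put $T=7H$.

For a path $P$ and each $r\in\{1,2,4,\dots\}$ with $r\le|P|$, cut $P$ from its start into consecutive *blocks* of size $r$, ignoring the remainder. Give these blocks the parameter

$$\delta_{P,r}=T\min\{(r/m)^{1/4},(m/r)^{1/4}\},\qquad\text{where } m=\min(|P|,T^2).$$

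Every interval of $P$ is a disjoint union of at most two blocks of each size, and $\sum_r\delta_{P,r}=O(T)$. So it suffices to verify (1) for the blocks.

Fix a point $x$ and a path $P\ni x$. The point lies in at most one block of $P$ of each size. Put $u=T^2/m\ge1$.

For $r\le m$, write $y=(m/r)^{1/2}\ge1$. The block of size $r$ contributes $T^{-2}ye^{-uy}\le T^{-2}e^{1-u}ye^{-y}$ to (1). Blocks with $r>m$ occur only if $|P|>T^2$, and each contributes at most $T^{-2}(r/T^2)^{1/2}$. By (3), the total contribution of $P$ is at most $10\,T^{-2}h(|P|/T^2)$, where $h$ is the nondecreasing function

$$h(z)=\begin{cases}e^{-1/z},&0<z\le1,\\ \sqrt z,&z>1.\end{cases}$$

Now group the paths through $x$ by the integer $j$ for which $2^jH^2\le|P|<2^{j+1}H^2$. A nonempty group has $2^jH^2>H$, so it contains at most $H^22^{-j}\exp(2^{-j})$ paths. Each of them has $|P|/T^2\le2^{j-1}$. The left side of (1) is therefore at most

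$$\frac{10}{49}\Big(\sum_{j\le1}2^{-j}\exp(-2^{-j})+e^{1/4}\sum_{j\ge2}2^{-(j+1)/2}\Big)\le\frac{10}{49}(2+2)<1.\qquad∎$$

**Proof of the upper bounds in Theorems 1 and 2.** Write $F=F(\mathbf N)$. For each $b\neq0$, the box is partitioned into maximal progressions with difference $b$. Take as paths those with at least two points. Every progression with at least two points is an interval of a path. We check the hypothesis of Lemma 6 with $H=6F$.

Let $\ell=6L$ with $L\ge F$. A point lies in at most one path for each $b$. If that path has size at least $\ell$, then $|b_i|\le N_i/(\ell-1)\le N_i/(3L)$ for all $i$. This leaves

$$1+2\lfloor N_i/(3L)\rfloor\le\max(1,N_i/L)$$

choices for $b_i$. Let $I=\{i:N_i>L\}$. If $I$ is empty, there is no such $b\ne0$. Otherwise the number of such $b$ is at most

$$\prod_{i\in I}\frac{N_i}L=\frac{s_I^2}{L}\Big(\frac{s_I}L\Big)^{|I|-1}\le\frac{F^4}L\Big(\frac{s_I}L\Big)^{|I|-1},$$

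because $s_I\le f(\mathbf N)^2\le F^2$.

If $s_I\le L$, the last factor is at most $1$. If $s_I>L$, then $s_I>F$, and the definition of $F$ forces $(|I|+1)s_I\le F^2$. The last factor is then at most $\exp(|I|s_I/L)\le\exp(F^2/L)$. In both cases the count is at most

$$(F^4/L)\exp(F^2/L)\le(H^4/\ell)\exp(H^2/\ell).$$

Lemma 6 gives $\operatorname{herdisc}(\Omega_{\mathbf N})=O(F)=O(\sqrt d\,f(\mathbf N))$. ∎

## 4. The lower bound in Theorem 1

The next lemma is a weighted form of Roth's second moment argument. Write $\tau_bg(x)=g(x+b)$. Norms without a subscript are $\ell_2$ norms.

**Lemma 7.** Let $\psi:\mathbb Z^d\to[0,\infty)$ vanish outside $\Omega$. Suppose that each set $\{\psi>\lambda\}$, $\lambda\geq0$, is the intersection of $\mathbb Z^d$ with a convex set. Let $L\ge1$ be an integer, and let $B\subset\mathbb Z^d$ be finite with $|B|\ge2L$. Then some nonzero $b\in B-B$ satisfies

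$$\operatorname{disc}(\Omega)^2\sum_{x\in\mathbb Z^d}\max_{0\le t<L}\psi(x+tb)^2\ge\frac L2\|\psi\|^2 .$$

*Proof.* Let $\chi$ be an optimal coloring, and let $g=\psi\chi$, extended by zero. For independent uniform $\beta,\beta'\in B$,

$$\mathbb E\Big\|\sum_{t=0}^{L-1}\tau_{t(\beta-\beta')}g\Big\|^2=\sum_{t,t'}\mathbb E\big\langle\tau_{(t-t')\beta}g,\ \tau_{(t-t')\beta'}g\big\rangle=\sum_{t,t'}\big\|\mathbb E\,\tau_{(t-t')\beta}g\big\|^2\ge L\|\psi\|^2,$$

by keeping only the terms with $t=t'$. The event $\beta=\beta'$ contributes $L^2\|\psi\|^2/|B|\le L\|\psi\|^2/2$ to the left side. So some nonzero $b\in B-B$ has $\|\sum_t\tau_{tb}g\|^2\ge L\|\psi\|^2/2$.

For each $x$, the set $A_\lambda=\{x+tb:0\le t<L,\ \psi(x+tb)>\lambda\}$ is empty or a progression in $\Omega$. Hence

$$\Big|\sum_tg(x+tb)\Big|=\Big|\int_0^\infty\chi(A_\lambda)\,d\lambda\Big|\le\operatorname{disc}(\Omega)\max_t\psi(x+tb).$$

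Squaring and summing over $x$ completes the proof. ∎

**Proof of the lower bound in Theorem 1.** Let $s=f(\mathbf N)^2$, and choose $I$ with $s=s_I$. We may assume $s\ge2$. Put $L=\lfloor s/2\rfloor\ge s/4$ and

$$B=\prod_{i=1}^d\{0,\dots,\lceil N_i/s\rceil-1\}.$$

Then $|B|\ge\prod_{i\in I}(N_i/s)=s\ge2L$, and every $b\in B-B$ has $|b_i|\le N_i/s$.

Let $\psi_i$ be the unit vector in $\ell_2(\mathbb Z)$ that is a positive multiple of $\sin(\pi x/(N_i+1))$ on $[N_i]$ and zero elsewhere. Then

$$\|\psi_i-\tau_1\psi_i\|^2=2-2\cos\frac{\pi}{N_i+1}\le\frac{\pi^2}{N_i^2}.$$

The function $\psi(x)=\prod_i\psi_i(x_i)$ is the restriction of a log-concave function, so Lemma 7 applies to it. For $b\in B-B$ put $\gamma_i=\langle\psi_i,\tau_{b_i}\psi_i\rangle\in[0,1]$. Then

$$\|\psi-\tau_b\psi\|^2=2-2\prod_i\gamma_i\le\sum_i(2-2\gamma_i)=\sum_i\|\psi_i-\tau_{b_i}\psi_i\|^2\le\sum_i\frac{\pi^2b_i^2}{N_i^2}\le\frac{\pi^2d}{s^2}.$$

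Bounding a maximum by the first term plus the sum of the absolute increments gives

$$\sum_x\max_{0\le t<L}\psi(x+tb)^2\le1+L\|\psi^2-\tau_b\psi^2\|_1\le1+2L\|\psi-\tau_b\psi\|\le1+\pi\sqrt d.$$

By Lemma 7, $\operatorname{disc}(\Omega_{\mathbf N})^2\ge s/(8+8\pi\sqrt d)\ge s/(36\sqrt d)$. ∎

## 5. The lower bound in Theorem 2

**Lemma 8.** Let $1\le k\le L$ be integers. Let $\mathcal E$ be a family of $m$ subsets of $[n]$, each of size $L$, any two of which share at most one point. If $m\ge128\cdot11^kn$, then $\mathcal E$ has hereditary discrepancy at least $\sqrt{kL}/12$.

*Proof.* Let $H$ be the hereditary discrepancy, and let

$$\mathcal Y=\{y\in\{-1,0,1\}^n:\ |y(A)|\le H\text{ for all }A\in\mathcal E\}.$$

Every subset of $[n]$ is the support of some $y\in\mathcal Y$. Let $D_i$ be the number of sets containing $i$, so that $\sum_iD_i=mL$. For uniform $\varepsilon\in\{\pm1\}^n$, we estimate

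$$W=\mathbb E\max_{y\in\mathcal Y}\sum_iD_i\varepsilon_iy_i$$

in two ways.

*Lower estimate.* We use the contraction principle of Ledoux and Talagrand [LT], whose proof in this case is short. For real functions $U,V$ on $\mathcal Y$,

$$\max(U+|V|)+\max(U-|V|)\le\max_{y,y'}\big(U(y)+U(y')+|V(y)-V(y')|\big)=\max(U+V)+\max(U-V).$$

So replacing $y_i$ by $|y_i|$, one coordinate at a time, does not increase the expected maximum. Choosing $y$ with support $\{i:\varepsilon_i=1\}$ then gives

$$W\ge\mathbb E\max_{y\in\mathcal Y}\sum_iD_i\varepsilon_i|y_i|=\frac{mL}2. \tag{4}$$

*Upper estimate.* Let $a=\sqrt{kL/8}$ and $p=\Pr(|\varepsilon(A)|\ge a)$, which is the same for all $A\in\mathcal E$. We first claim that $p\ge11^{-k}$.

A sum $Z$ of $q$ independent signs has $\mathbb EZ^4\le3q^2$. The Paley–Zygmund inequality gives $\Pr(Z^2\ge q/4)\ge3/16$, so $\Pr(Z\ge\sqrt q/2)\ge3/32>1/11$. Split $A$ into $k$ groups, each of size at least $L/(2k)$. If this event occurs in every group, then $\varepsilon(A)\ge a$. This proves the claim.

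Let $\xi_A=\operatorname{sign}\varepsilon(A)$ if $|\varepsilon(A)|\ge a$, and $\xi_A=0$ otherwise. Then $\mathbb E\xi_A=0$ and $\mathbb E|\xi_A|=\mathbb E\xi_A^2=p$. By symmetry, $\theta=\mathbb E[\varepsilon_i\xi_A]$ is the same for all pairs with $i\in A$, and

$$L\theta=\mathbb E[\varepsilon(A)\xi_A]\ge ap.$$

The sets containing $i$ are disjoint apart from $i$. So, conditionally on $\varepsilon_i$, the variables $\xi_A$ with $A\ni i$ are independent, each with mean $\theta\varepsilon_i$. Hence

$$R_i=\sum_{A\ni i}\xi_A-\theta D_i\varepsilon_i$$

satisfies $\mathbb ER_i^2\le D_ip$. By Cauchy–Schwarz, $\sum_i\mathbb E|R_i|\le\sqrt{nmLp}$.

For every $y\in\mathcal Y$,

$$\theta\sum_iD_i\varepsilon_iy_i=\sum_A\xi_A\,y(A)-\sum_iR_iy_i\le H\sum_A|\xi_A|+\sum_i|R_i|.$$

Thus $\theta W\le Hpm+\sqrt{nmLp}$. By (4), $\theta W\ge apm/2$. Combining the two bounds,

$$H\ge\frac a2-\sqrt{\frac{nL}{pm}}\ge\sqrt{\frac{kL}{32}}-\sqrt{\frac L{128}}\ge\sqrt{\frac{kL}{128}}\ge\frac{\sqrt{kL}}{12}.\qquad∎$$

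**Proof of the lower bound in Theorem 2.** Fix $I$, and write $s=s_I$ and $q=|I|+1$. We show that $\operatorname{herdisc}(\Omega_{\mathbf N})\ge c\min\{s,\sqrt{qs}\}$. This is trivial if $s<2000$, so assume $s\ge2000$. In particular $q\ge2$.

Put $L=\lfloor s/1000\rfloor$, so that $L\ge\max(2,s/2000)$. Let $\lambda=s/(8L)\ge125$ and $J=\{i\in I:N_i\ge8L\}$. Then

$$\prod_{i\in J}\frac{N_i}{8L}\ge\prod_{i\in I}\frac{N_i}{8L}=8L\lambda^q. \tag{5}$$

In particular $J$ is nonempty. By fixing the other coordinates, it suffices to bound the hereditary discrepancy of $\Omega'=\prod_{i\in J}[N_i]$.

*Case $J=\{j\}$.* By (5), $N_j\ge s^2\lambda^{q-2}\ge s^2(q-1)^2$. Theorem 1 with $d=1$ gives

$$\operatorname{disc}(\Omega')\ge N_j^{1/4}/6\ge c\sqrt{qs}.$$

*Case $|J|\ge2$.* Let $n=|\Omega'|$. There are at least $\prod_{i\in J}\frac{N_i}{4L}$ vectors $b\in\mathbb Z^J$ with $1\le b_i\le N_i/(2L)$ for all $i$. For a prime $p$, the proportion of them with all coordinates divisible by $p$ is at most $p^{-2}$. Since $\sum_pp^{-2}<1/2$, at least half of them are primitive.

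Fix such a primitive $b$. At least $2^{-|J|}n$ points $a\in\Omega'$ satisfy $a_i\le\lceil N_i/2\rceil$ for all $i$. Each of them starts an $L$-term progression in $\Omega'$ with difference $b$. Each of these progressions meets at most $2L-2$ others, so we can greedily select at least $2^{-|J|}n/(2L)$ disjoint ones.

Let $\mathcal E$ consist of the selected progressions for all the primitive $b$. Distinct primitive vectors with positive coordinates are not parallel, so any two members of $\mathcal E$ share at most one point. By (5),

$$\frac{|\mathcal E|}n\ge\frac1{4L}\prod_{i\in J}\frac{N_i}{8L}\ge2\cdot125^q\ge128\cdot11^q.$$

Lemma 8 with $k=\min(q,L)$ gives

$$\operatorname{herdisc}(\Omega')\ge\tfrac1{12}\min\{L,\sqrt{qL}\}\ge c\min\{s,\sqrt{qs}\}.\qquad∎$$

## 6. Convex bodies: proof of Theorem 3

Replace $K$ by the convex hull of $\Omega$, and write $\sigma=\sigma(\Omega)$. For $x\in\Omega$ and $t>0$ let

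$$M_x=(K-x)\cap(x-K),\qquad\zeta_x(t)=|\mathbb Z^d\cap tM_x|.$$

The set $M_x$ is the Macbeath region at $x$, translated to the origin. It is compact, convex and symmetric. The count in the definition of $\sigma$ is $\zeta_x(1/L)$.

We need two standard estimates. For real $\lambda\ge1$ and integer $q\ge1$,

$$\zeta_x(\lambda t)\le(2\lambda+1)^d\zeta_x(t),\qquad\zeta_x(qt)-1\ge q\,(\zeta_x(t)-1). \tag{6}$$

For the first, take a maximal set $Y\subseteq\mathbb Z^d\cap\lambda tM_x$ in which no two distinct points differ by an element of $tM_x$. The sets $y+\frac t2M_x$, $y\in Y$, are disjoint and lie in $(\lambda+\frac12)tM_x$. Comparing volumes in the span of $M_x$ gives $|Y|\le(2\lambda+1)^d$. By maximality, $Y+(\mathbb Z^d\cap tM_x)$ covers $\mathbb Z^d\cap\lambda tM_x$.

For the second, note that if a ray from the origin contains $k$ nonzero lattice points of $tM_x$, then it contains at least $qk$ nonzero lattice points of $qtM_x$.

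### Upper bound

The idea is to use only blocks that are far from the ends of their line.

For each $b\ne0$, partition $\Omega$ into maximal progressions $z_0,\dots,z_{m-1}$ with difference $b$. For $r\in\{2,4,8,\dots\}$, call the block $\{z_t:jr\le t<(j+1)r\}$ *admissible* if $j\ge1$ and $(j+2)r\le m$.

**Claim.** Every progression in $\Omega$ is a disjoint union of singletons and admissible blocks, with at most eight pieces of each size.

To see this, identify the progression with an interval $J\subseteq\{0,\dots,m-1\}$. Among the singletons and admissible blocks contained in $J$, take the maximal ones. They partition $J$.

The dyadic parent of a piece of size $r$ is a dyadic interval of length $2r$ of one of two kinds. Either it meets $J$ without being contained in $J$, or it is contained in $J$ but is not admissible. There are at most two intervals of each kind, and each has two children. This proves the claim.

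Put $S=\sigma+1$, and give the admissible blocks of size $r$ the parameter

$$\delta_r=4\sqrt{dS}\,\min\{(r/S)^{1/4},(S/r)^{1/4}\}.$$

Since $\sum_r\delta_r=O(\sqrt{d\sigma})$, the claim and Proposition 5 reduce the upper bound to checking (1).

If $x$ lies in an admissible block of size $r$ and difference $b$, then $x\pm rb\in\Omega$. So $x$ lies in at most $\zeta_x(1/r)-1$ admissible blocks of size $r$. By the definition of $\sigma$, we have $\zeta_x(1/S)\le S$.

*Blocks with $r\le S$.* Put $y=(S/r)^{1/2}\ge1$. By (6), $\zeta_x(1/r)\le(3y^2)^dS\le e^{2dy}S$. The blocks of size $r$ contribute to (1) at most

$$e^{2dy}S\cdot\frac y{16dS}\,e^{-16dy}\le\frac{ye^{-y}}{16}.$$

*Blocks with $r>S$.* Put $y=(S/r)^{1/2}<1$. By (6) with $q=\lfloor r/S\rfloor$, we have $\zeta_x(1/r)-1\le S/q\le2Sy^2$. The blocks of size $r$ contribute at most

$$\frac{2Sy^2}{16dSy}\le\frac y8.$$

By (3), the total is at most $\frac72\big(\frac1{16}+\frac18\big)<1$, so (1) holds.

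### Lower bound

Choose $x\in\Omega$ such that $B=\mathbb Z^d\cap\sigma^{-1}M_x$ has at least $\sigma$ points. By (6), $\zeta_x(1)\le5^d\zeta_x(1/2)$. So some $t\in\{\frac12+\frac j{2d}:0\le j<d\}$ satisfies

$$\zeta_x\big(t+\tfrac1{2d}\big)\le5\zeta_x(t).$$

Let $\psi$ be the indicator function of $x+(\mathbb Z^d\cap tM_x)\subseteq\Omega$, and let $L=\lfloor\sigma/(4d)\rfloor$.

Suppose $L\ge1$. For $b\in B-B$ and $0\le j<L$ we have $jb\in\frac1{2d}M_x$. Therefore

$$\sum_{z\in\mathbb Z^d}\max_{0\le j<L}\psi(z+jb)^2\le\zeta_x\big(t+\tfrac1{2d}\big)\le5\|\psi\|^2.$$

Lemma 7 gives $\operatorname{disc}(\Omega)^2\ge L/10$, which also holds trivially when $L=0$. Since $\operatorname{disc}(\Omega)\ge1$, we obtain

$$11\operatorname{disc}(\Omega)^2\ge L+1\ge\frac{\sigma}{4d}.$$

Hence $\operatorname{disc}(\Omega)\ge\frac17\sqrt{\sigma/d}$. ∎

## 7. Remarks

**Theorem 2 fails for ordinary discrepancy.** Color $x\in[N]^d$ by $\eta(\|x\|_2^2)$, where the values of $\eta$ are independent random signs. The use of spheres here goes back to Behrend.

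Along a progression, $\|x\|_2^2$ is a nonconstant quadratic, so it takes each value at most twice. Its sequence of values is determined by its length and its first three terms, so there are at most $N(dN^2)^3$ such sequences. Hoeffding's inequality and a union bound give

$$\operatorname{disc}([N]^d)=O\big(\sqrt{N\log(2dN)}\big).$$

For $d=N$ this is $O(\sqrt{N\log 2N})$, whereas Theorem 2 gives $\operatorname{herdisc}([N]^N)=\Theta(N)$.

**Open questions.** We do not determine the optimal dependence on $d$ for ordinary discrepancy. Theorem 1 places $\operatorname{disc}(\Omega_{\mathbf N})/f(\mathbf N)$ between $\frac16d^{-1/4}$ and $C\sqrt d$. Also, our upper bounds are existence results, while the weaker bound of [LN] for boxes comes with a polynomial-time algorithm.
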